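\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonexistence of purely magnetic dust spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a dust solution of the Einstein equations whose Weyl tensor has zero electric part relative to the dust is locally a Friedmann--Lema\^itre--Robertson--Walker spacetime. The dust may rotate, the cosmological constant is arbitrary, and no symmetry or global condition is imposed. This settles the nonexistence problem for purely magnetic dust, previously solved for irrotational dust and in two special rotating cases. As a consequence, every purely magnetic perfect fluid with geodesic flow is irrotational.
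\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth four-dimensional Lorentzian manifold of signature $(-+++)$, and let $u$ be a unit timelike vector field. Relative to $u$, the Weyl tensor splits into two symmetric trace-free tensors on $u^\perp$, the electric part $E$ and the magnetic part $H$; see~\cite{EMM}. The first corresponds to the Newtonian tidal tensor, while the second has no Newtonian counterpart. The spacetime is called \emph{purely magnetic} if $E\equiv0$ and $H\not\equiv0$.

A \emph{dust spacetime} is a solution of
\begin{equation}\label{eq:Einstein}
 \Ric-\tfrac12\Scal\,g+\Lambda g=\rho\,u^\flat\otimes u^\flat,
\end{equation}
where $\Lambda\in\R$ and the density $\rho$ is nowhere zero. Here $E$ and $H$ always refer to the velocity $u$ of the dust. The condition $E=0$ says that the relative acceleration of neighbouring particles is isotropic. It holds in the Friedmann--Lema\^itre--Robertson--Walker (FLRW) spacetimes, which are conformally flat.

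Purely magnetic solutions are rare. McIntosh, Arianrhod, Wade and Hoenselaers~\cite{MAWH} conjectured that none exist in vacuum, and Van den Bergh~\cite{VdB} proved this for geodesic $u$. Maartens, Lesame and Ellis~\cite{MLE} conjectured that irrotational dust with $E=0$ must be FLRW. The corresponding statement for arbitrary dust is the following.

\medskip
\noindent\textbf{The purely magnetic dust conjecture:} \textit{No dust spacetime is purely magnetic.}
\medskip

Wylleman~\cite{Wylleman} settled the irrotational case in 2006. In the same year, Wylleman and Van den Bergh~\cite{WV} excluded rotating dust of Petrov type D, and rotating dust whose density has zero spatial gradient. To our knowledge, the general rotating case has remained open since then. Our main result proves the conjecture.

\begin{theorem}\label{thm:main}
Let $(M,g,u)$ be a dust spacetime with arbitrary cosmological constant. If $E\equiv0$, then $H\equiv0$, and $(M,g,u)$ is locally an FLRW spacetime.
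\end{theorem}

The theorem is local and allows either sign of $\rho$. Its proof does not use the special cases just listed, and recovers them.

For fluids with pressure the situation is different. Purely magnetic perfect fluids with geodesic, irrotational flow do exist, and they are classified in~\cite{WV}. Theorem~\ref{thm:main} shows that the assumption of irrotational flow in that classification is superfluous.

\begin{corollary}\label{cor:fluid}
Consider a perfect fluid solution of the Einstein equations with energy density $e$ and pressure $p$, where $e+p$ is nowhere zero. If the flow is geodesic and $E\equiv0$ relative to it, then the flow is irrotational.
\end{corollary}

The strategy comes from the work of Fu, Hong and Yang~\cite{FHY} on biharmonic hypersurfaces. They restrict an overdetermined system to the integral curves of a distinguished vector field, where it becomes a system of ordinary differential equations with a constraint. Instead of eliminating variables between the derivatives of the constraint, they continue the solution beyond the region in which it describes a hypersurface. The constraint persists by analyticity, and it fails to be compatible with the behaviour of the continued solution. We apply this idea to the worldlines of the dust. The monotonicity estimates of~\cite{FHY} are not available here, so we continue to complex time and use differential algebra.

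The argument runs as follows. When $E=0$, all Jacobi fields of the flow are governed by one scalar equation. Let $\varphi,\chi$ be a basis of its solutions, and put $\tau=\chi/\varphi$ and $\psi=1/\varphi$. After this classical change of variable, $\psi$ satisfies a scalar equation of second order. The rescaled magnetic part satisfies a \emph{linear} system whose coefficients are rational in $\tau$ and do not involve $\psi$. The density gradient can be computed from either of the two, and comparing the results gives the constraint~\eqref{eq:constraint}.

Suppose that the spatial gradient of $\rho$ is not zero. If $\Lambda\ne0$, the constraint expresses $\psi$ through solutions of the linear system. These have no movable singularities, whereas every movable zero of $\psi$ is a branch point. This forces $\psi$ to be algebraic, and a count of zeros then gives a contradiction. If $\Lambda=0$, then $\psi$ either has a logarithmic singularity at infinity or is a quadratic polynomial. Both possibilities are incompatible with the linear system. Hence the spatial gradient of $\rho$ vanishes, and the Gauss and Codazzi equations complete the proof.

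In Section~\ref{sec:prelim} we derive the differential system and its constraint. Section~\ref{sec:continuation} studies the continued solutions. Sections~\ref{sec:nonzero} and~\ref{sec:zero} show that the density has zero spatial gradient for $\Lambda\ne0$ and for $\Lambda=0$, respectively. Theorem~\ref{thm:main} and Corollary~\ref{cor:fluid} are proved in Section~\ref{sec:proof}.

\section{Preliminaries and the propagation equations}\label{sec:prelim}

From now on, $(M,g,u)$ is a dust spacetime with $E=0$. We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Vectors orthogonal to $u$ are called \emph{spatial}. A dot denotes $\nabla_u$, and $D$ denotes the spatial part of the gradient. Define $BX=\nabla_Xu$ for spatial $X$, and put $\theta=\tr B$. The divergence of~\eqref{eq:Einstein} gives
\[
 \nabla_uu=0,\qquad \dot\rho=-\theta\rho.
\]

Orient $u^\perp$ locally and write $[v]w=v\times w$. We identify scalars with multiples of the identity. For every endomorphism $A$ of Euclidean three-space,
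\begin{equation}\label{eq:algebra}
\begin{gathered}
 Av\times w+v\times Aw=(\tr A-A^T)(v\times w),\\
 [v]A+A^T[v]=[(\tr A-A)v],\\
 \ip{z}{v}w-\ip{z}{w}v=-[z](v\times w).
\end{gathered}
\end{equation}

By~\eqref{eq:Einstein} and $E=0$, for spatial $X,Y$ we have
\begin{equation}\label{eq:curvature}
 R(X,u)u=\kappa X,\qquad R(X,Y)u=H(X\times Y),\qquad
 \kappa=\frac\rho6-\frac\Lambda3,
\end{equation}
and every spatial plane has sectional curvature $K=(\rho+\Lambda)/3$. The second formula fixes our sign for $H$. The tensor $H$ is symmetric because $\Ric(u,X)=0$, and trace-free by the first Bianchi identity. By the pair symmetry of $R$, the spatial part of $R(u,X)Y$ is $HX\times Y$.

\begin{proposition}\label{prop:Bianchi}
If $X,Y$ are spatial vector fields commuting with $u$, then
\begin{equation}\label{eq:Bianchi-form}
 \nabla_u(HX\times Y+X\times HY)+HX\times\dot Y+\dot X\times HY
 =X(\kappa)Y-Y(\kappa)X.
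\end{equation}
Equivalently,
\begin{equation}\label{eq:Bianchi-matrix}
 \dot H=2HB^T+B^TH-2\theta H-\tr(BH)+[D\kappa].
\end{equation}
\end{proposition}

\begin{proof}
We have $(\nabla_uR)(X,Y)u=\dot H(X\times Y)$. The spatial part of $(\nabla_XR)(Y,u)u$ is
\[
 X(\kappa)Y-H(Y\times BX)+HY\times BX.
\]
The second Bianchi identity therefore gives
\[
\begin{aligned}
 &\dot H(X\times Y)+H(BX\times Y+X\times BY)\\
 &\qquad-(BX\times HY+HX\times BY)+X(\kappa)Y-Y(\kappa)X=0.
\end{aligned}
\]
Since $\dot X=BX$, $\dot Y=BY$ and $H(X\times Y)=-(HX\times Y+X\times HY)$, this is~\eqref{eq:Bianchi-form}. Applying the first identity in~\eqref{eq:algebra} twice gives
\[
 BX\times HY+HX\times BY=\bigl(HB^T+B^TH-\theta H-\tr(BH)\bigr)(X\times Y),
\]
and~\eqref{eq:Bianchi-matrix} follows.
\end{proof}

Choose local coordinates $(t,x)$ with $u=\partial_t$. The flow of $u$ preserves $u^\flat$, so the spatial projections $X_1,X_2,X_3$ of the fields $\partial/\partial x^i$ commute with $u$. Fix a smooth oriented orthonormal spatial frame that is parallel along the worldlines, and let $J$ be the matrix whose columns are the $X_i$ in this frame. Then
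\[
 \dot J=BJ,\qquad \ddot J=-\kappa J,\qquad (\rho\det J)^{\textstyle\cdot}=0.
\]
Let $\varphi,\chi$ be solutions of $\ddot\varphi=-\kappa\varphi$, smooth in $x$, with $\varphi\dot\chi-\chi\dot\varphi=1$. It follows that
\[
 J=\varphi A_0(x)+\chi A_1(x),\qquad 1/\rho=P_x(\varphi,\chi),
\]
where the real binary cubic form $P_x$ is a nonzero multiple of $\det(\varphi A_0+\chi A_1)$.

Let $M_0$ be the open dense set on which the number of distinct roots of $P_x$ in $\C P^1$ is locally constant. This number does not depend on the choices made: it is the number of distinct complex eigenvalues of $B$.

\begin{lemma}\label{lem:normal}
Near every point of $M_0$, the basis $\varphi,\chi$ can be chosen so that $\varphi>0$ and
\begin{equation}\label{eq:density}
 \rho=\frac{6c\,\psi^3}{\Delta(\tau)},\qquad \psi=\frac1\varphi,\qquad \tau=\frac\chi\varphi.
\end{equation}
Here $c=c(x)$ is smooth and nowhere zero, and $\Delta$ is one of the fixed polynomials
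\[
 \Delta=1,\qquad\text{or}\qquad \Delta=\tau^2+\varepsilon,\quad \varepsilon\in\{-1,0,1\}.
\]
\end{lemma}

\begin{proof}
If $P_x$ has a triple root, take the corresponding linear factor as $\varphi$. Otherwise $P_x$ has a simple real linear factor, which depends smoothly on $x$. Taking it as $\varphi$, we get $P_x=\varphi(p_2\chi^2+p_1\chi\varphi+p_0\varphi^2)$ with $p_2\ne0$. Adding a multiple of $\varphi$ to $\chi$ removes $p_1$. Then $p_0$ is locally either identically zero or nowhere zero, and a change $(\varphi,\chi)\mapsto(s\varphi,\chi/s)$ makes $p_0/p_2$ equal to $0$ or $\pm1$. In every case $\varphi$ is a factor of $P_x(\varphi,\chi)=1/\rho$, so it has no zeros. We change the signs of both $\varphi$ and $\chi$ if necessary.
\end{proof}

Since $\dot\tau=\psi^2$, we may use $\tau$ as the parameter on each worldline. A prime denotes $d/d\tau$. Put
\[
 G=A_0+\tau A_1,\qquad N=G'G^{-1},\qquad f=c/\Delta.
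\]
Then $J=\varphi G$, and $\det G$ is a nonzero constant multiple of $\Delta$ on each worldline. Consequently,
\begin{equation}\label{eq:N}
 B=\frac{\dot\varphi}{\varphi}+\psi^2N,\qquad N'=-N^2,\qquad
 \det(1+sN)=\frac{\Delta(\tau+s)}{\Delta(\tau)}.
\end{equation}
In particular, $N$ is nilpotent when $\Delta=1$. When $\Delta=\tau^2+\varepsilon$, its eigenvalues are $0$ and $1/(\tau\pm\sqrt{-\varepsilon})$.

Define a matrix $h$ and vectors $k,y,\beta,\mu$ by
\[
 h=\varphi^3H,\quad k=\varphi^5D\kappa,\quad y=G^Tk,\quad
 \beta_i=X_i(\tau),\quad \mu_i=X_i(\log|c|).
\]
Thus $y_i=\varphi^4X_i(\kappa)$, and $\mu$ is constant on each worldline. The equation $D\rho=0$ is equivalent to $y=0$.

\begin{proposition}\label{prop:system}
On each worldline,
\begin{align}
 \psi''&=f-\frac{\Lambda}{3\psi^3},\label{eq:psi}\\
 h'&=2hN^T+N^Th-2(\tr N)h-\tr(Nh)+[k],\label{eq:h}\\
 \beta'''&=2y,\label{eq:beta}
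\end{align}
and these functions satisfy the constraint
\begin{equation}\label{eq:constraint}
 \psi y=f\left(\mu+\tfrac32\beta'\right)+f'\beta.
\end{equation}
\end{proposition}

\begin{proof}
We have $\dot\varphi=-\psi'$ and $\ddot\varphi=-\psi^2\psi''$. Hence $\kappa=\psi^3\psi''$, which is~\eqref{eq:psi} by~\eqref{eq:density}. Substituting~\eqref{eq:N} into~\eqref{eq:Bianchi-matrix} gives~\eqref{eq:h}.

Since $X_i$ commutes with $u$, applying it to $\dot\tau=\psi^2$ gives $X_i(\log\psi)=\beta_i'/2$. Applying it to $\ddot\varphi=-\kappa\varphi$ shows that $\alpha=X_i(\log\varphi)$ satisfies
\[
 (\varphi^2\dot\alpha)^{\textstyle\cdot}=-\varphi^2X_i(\kappa),
 \qquad\text{that is,}\qquad \alpha''=-y_i.
\]
As $\alpha=-\beta_i'/2$, this proves~\eqref{eq:beta}. Finally, $\psi^4y_i=X_i(\kappa)=f\psi^3X_i(\log|\rho|)$, while~\eqref{eq:density} gives
\[
 X_i(\log|\rho|)=\mu_i+\tfrac32\beta_i'-\frac{\Delta'}{\Delta}\beta_i.
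\]
This proves~\eqref{eq:constraint}.
\end{proof}

Equation~\eqref{eq:h} can be integrated twice. The result is needed only for $\Lambda=0$.

\begin{proposition}\label{prop:second-order}
Put $b=G^{-T}\beta$, $b_1=G^{-T}\beta'$ and $b_2=G^{-T}\beta''$. On each worldline there are a matrix $Q$ and a vector $r$, with entries rational in $\tau$, such that
\begin{equation}\label{eq:second-order}
 b_2=\tfrac12(\tr N+N)b_1+Qb+r.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be a primitive of $hG$. For constant $\xi,\eta\in\R^3$, apply~\eqref{eq:Bianchi-form} to $X=\varphi G\xi$ and $Y=\varphi G\eta$. Since $HX=\varphi^{-2}\Gamma'\xi$ and $G''=0$, multiplication by $\varphi^3$ gives
\[
 (\Gamma\xi\times G\eta+G\xi\times\Gamma\eta)''=\ip{y}{\xi}G\eta-\ip{y}{\eta}G\xi.
\]
By~\eqref{eq:beta},
\[
 \ip{y}{\xi}G\eta=\left(\tfrac12\ip{\beta'}{\xi}G\eta-\ip{\beta}{\xi}G'\eta\right)''.
\]
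Integrate twice and write $\Gamma=CG$. By~\eqref{eq:algebra}, modulo rational matrices,
\[
 \tr C-C^T\equiv-\tfrac12[b_1]+N[b],
 \qquad\text{so}\qquad
 C\equiv\tfrac12\tr(N[b])-\tfrac12[b_1]+[b]N^T.
\]
Now $h=C'+CN$, while $b'=b_1-N^Tb$ and $b_1'=b_2-N^Tb_1$. Discarding also the terms that are linear in $b$ with rational coefficients, we find
\[
 h\equiv\tfrac12\tr(N[b_1])-\tfrac12[b_2-N^Tb_1]+[b_1]N^T-\tfrac12[b_1]N.
\]
The second identity in~\eqref{eq:algebra} then gives
\[
 h-h^T\equiv\left[-b_2+N^Tb_1+(\tr N-N^T)b_1-\tfrac12(\tr N-N)b_1\right].
\]
Since $h$ is symmetric, \eqref{eq:second-order} follows.
\end{proof}

\section{Continuation of solutions}\label{sec:continuation}

Fix a worldline. The symmetric part of~\eqref{eq:h} is a closed linear system for $h$, and the skew part expresses $k$ linearly in terms of $h$. Together with~\eqref{eq:beta}, this gives a homogeneous linear system for $(h,\beta,\beta',\beta'')$, which we call $(\mathrm L)$. Its coefficients are rational in $\tau$, with finite poles only at the zeros of $\Delta$.

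By $(\mathrm L)$ and~\eqref{eq:psi}, all our functions are real analytic in $\tau$. We regard them as holomorphic germs. The solutions of $(\mathrm L)$ continue along every path in $\C$ that avoids the zeros of $\Delta$. For $\Delta=1$ they are entire. By the identity theorem, the relations of Section~\ref{sec:prelim} survive continuation. As in~\cite{FHY}, we continue only the differential equations and need no extension of the underlying geometry.

\begin{lemma}\label{lem:algebraic}
If $\Delta=\tau^2+\varepsilon$, then~\eqref{eq:psi} has no solution that is algebraic over $\C(\tau)$.
\end{lemma}

\begin{proof}
The second derivative of a Puiseux series in $s$, or in $1/s$, has no terms in $s^{-1}$ or $s^{-2}$. Since $f=c\tau^{-2}+O(\tau^{-4})$ at infinity, this settles the case $\Lambda=0$. Let $\Lambda\ne0$, and suppose that $\psi$ is algebraic of degree $n$.

Consider a branch $\psi\sim A\tau^\nu$ at infinity. If $\nu>2/3$, then $\psi''\sim c\tau^{-2}$, which is impossible. If $1/2<\nu\le2/3$, then $\psi''$ has order $\tau^{\nu-2}$ and dominates both terms on the right of~\eqref{eq:psi}. Hence $\nu\le1/2$.

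Next consider a branch $\psi\sim As^\nu$ at a finite point, where $s=\tau-\tau_1$. If $\nu<0$, then $\psi''$ dominates the right side, which is $O(s^{-2})$. Thus $\nu\ge0$.

At a simple zero of $\Delta$, the value $\nu=0$ would produce a term in $s^{-1}$ in $\psi''$. For $0<\nu<1/2$, the left side again dominates. Thus $\nu\ge1/2$ there. At a double zero of $\Delta$, any $\nu<2/3$ would give $\psi''\sim cs^{-2}$. Thus $\nu\ge2/3$ there.

The product of the $n$ branches of $\psi$ is therefore a nonzero polynomial of degree at most $n/2$ with at least $2n/3$ zeros, counted with multiplicity. This is a contradiction.
\end{proof}

Let $F$ be the field generated over $\C(\tau)$ by the entries of a fundamental matrix of $(\mathrm L)$, viewed as germs. It is a Picard--Vessiot extension of $\C(\tau)$. We use the following standard facts~\cite[Chapter~1]{vdPS}. The group $\mathcal G$ of differential automorphisms of $F$ over $\C(\tau)$ is a linear algebraic group over $\C$. The field $F$ is the fraction field of a ring that is a union of finite-dimensional rational $\mathcal G$-modules. Every element of $F$ fixed by the identity component $\mathcal G^\circ$ is algebraic over $\C(\tau)$. Finally, like any connected complex linear algebraic group, $\mathcal G^\circ$ is generated by closed subgroups isomorphic to $(\C,+)$ or $\C^*$.

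\begin{lemma}\label{lem:PV}
If $\Lambda\ne0$, then every solution $\psi\in F$ of~\eqref{eq:psi} is algebraic over $\C(\tau)$.
\end{lemma}

\begin{proof}
Let $\lambda\mapsto\sigma_\lambda$ parametrize one of these subgroups. The action of $\sigma_\lambda$ on a rational module is given by Laurent polynomials in $\lambda$. Hence $\sigma_\lambda\psi=\Psi(\lambda)$ for a nonzero rational function $\Psi\in F(\lambda)$. Extend the derivation to $F(\lambda)$ by $\lambda'=0$. Each $\sigma_\lambda\psi$ solves~\eqref{eq:psi}, so
\[
 \Psi''=f-\frac{\Lambda}{3\Psi^3}\qquad\text{in }F(\lambda).
\]
Suppose that $\Psi\notin F$. After replacing $\lambda$ by $1/\lambda$ if necessary, $\Psi$ vanishes to some order $j\ge1$ at an irreducible polynomial in $F[\lambda]$. Differentiation lowers this order by at most one. The left side thus has order at least $j-2\ge-1$, whereas the right side has order $-3j\le-3$.

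This contradiction shows that $\Psi$ is independent of $\lambda$. Hence $\psi$ is fixed by each of the subgroups, and so by $\mathcal G^\circ$.
\end{proof}

The last lemma of this section treats the case $\Delta=1$.

\begin{lemma}\label{lem:nilpotent}
Suppose that $N$ is nilpotent and that $y=\tau a$ for a constant vector $a$. Then $a=0$. Moreover, if $N$ has rank two, then $h=0$. If $N$ has rank one, choose a constant oriented orthonormal basis with $N=\gamma e_1e_3^T$. Then $h$ is diagonal and $h_{22}=h_{33}$.
\end{lemma}

\begin{proof}
We have $k=\tau v$, where $v=G^{-T}a$ satisfies $v'=-N^Tv$. If $N=0$, the skew part of~\eqref{eq:h} gives $k=0$. In general $N=N(0)-\tau N(0)^2$. In a suitable constant oriented orthonormal basis,
\[
 N=\begin{pmatrix}0&p&\gamma\\0&0&q\\0&0&0\end{pmatrix},
 \qquad \gamma=\gamma_0-pq\tau,
\]
with $p,q,\gamma_0$ constant. Put $d=h_{33}-h_{22}$. The entries of~\eqref{eq:h} above and on the diagonal give
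\begin{equation}\label{eq:upper}
\begin{gathered}
 h_{13}'=k_2,\qquad h_{23}'=ph_{13}-k_1,\qquad h_{12}'=2qh_{13}-k_3,\\
 d'=\gamma h_{13}-ph_{12}-qh_{23}.
\end{gathered}
\end{equation}
Comparing with the entries below the diagonal, and using $\tr h=0$, we obtain
\begin{align}
 \gamma d&=2k_2-2ph_{23}-qh_{12},\label{eq:31}\\
 2\gamma h_{23}&=2qh_{13}-2k_3+pd,\label{eq:21}\\
 \gamma h_{12}&=ph_{13}-2k_1-q(2h_{33}+h_{22}).\label{eq:32}
\end{align}
Also $v_1'=0$, $v_2'=-pv_1$ and $v_3'=-\gamma v_1-qv_2$. Thus $k$ and all the functions in~\eqref{eq:upper} are polynomials.

Suppose that $N$ has rank two, so that $pq\ne0$. We compute leading terms from~\eqref{eq:upper}, according to the first nonzero component of $v$, which is constant.

If $v_1\ne0$, then $k_2\sim-pv_1\tau^2$ and $k_3\sim pqv_1\tau^3$. Hence
\[
 h_{13}\sim-\tfrac13pv_1\tau^3,\quad
 h_{23}\sim-\tfrac1{12}p^2v_1\tau^4,\quad
 h_{12}\sim-\tfrac5{12}pqv_1\tau^4,\quad
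 d'\sim\tfrac56p^2qv_1\tau^4.
\]
If $v_1=0$ and $v_2\ne0$, then $k_2=v_2\tau$ and $k_3\sim-qv_2\tau^2$. Hence
\[
 h_{13}\sim\tfrac12v_2\tau^2,\quad
 h_{23}\sim\tfrac16pv_2\tau^3,\quad
 h_{12}\sim\tfrac23qv_2\tau^3,\quad
 d'\sim-\tfrac43pqv_2\tau^3.
\]
If $v_1=v_2=0$ and $v_3\ne0$, then $h_{13}$ is constant, $h_{23}=O(\tau)$, $h_{12}\sim-\frac12v_3\tau^2$ and $d'\sim\frac12pv_3\tau^2$. If $v=0$ and the constant $h_{13}$ is nonzero, then $h_{23}$ and $h_{12}$ have degree one, and $d'\sim-4pqh_{13}\tau$.

In each of these four cases, the degree of the left side of~\eqref{eq:31} exceeds that of the right side. Hence $v=0$ and $h_{13}=0$, and $h_{12},h_{23}$ are constant. Since $\gamma$ has degree one, \eqref{eq:31} gives $d=0$. Then~\eqref{eq:21}, \eqref{eq:31} and~\eqref{eq:32} give in turn $h_{23}=0$, $h_{12}=0$ and $h_{33}=0$. Thus $h=0$.

If $N$ has rank one, we take $p=q=0$, so that $\gamma\ne0$, $v_1$ and $v_2$ are constant. Equation~\eqref{eq:31} reads $\gamma d=2v_2\tau$. Therefore $h_{13}=d'/\gamma$ is constant, and $k_2=h_{13}'=0$. It follows that $d=h_{13}=0$. By~\eqref{eq:32}, $\gamma h_{12}=-2v_1\tau$. The equation $h_{12}'=-k_3$ becomes $2v_1=\gamma\tau v_3$, which gives $v_1=v_3=0$. Thus $v=0$ and $h_{12}=0$, and~\eqref{eq:21} gives $h_{23}=0$.
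\end{proof}

\section{The density gradient for \texorpdfstring{$\Lambda\ne0$}{nonzero Lambda}}\label{sec:nonzero}

\begin{proposition}\label{prop:nonzero}
If $\Lambda\ne0$, then $D\rho\equiv0$.
\end{proposition}

\begin{proof}
Otherwise $D\rho\ne0$ on a nonempty open set $U\subset M_0$. On the worldline through any point of $U$, some component $y_i$ is not identically zero. The constraint~\eqref{eq:constraint} gives
\[
 \psi=\frac{f(\mu_i+\frac32\beta_i')+f'\beta_i}{y_i}\in F.
\]
By Lemma~\ref{lem:PV}, $\psi$ is algebraic, and Lemma~\ref{lem:algebraic} then gives $\Delta=1$.

The solutions of $(\mathrm L)$ are now entire. Thus $\psi$ is both algebraic and meromorphic on $\C$, so it is rational. At a zero of $\psi$ in $\C$, only the right side of~\eqref{eq:psi} would be singular. At a pole, only the left side would be. Hence $\psi$ is constant, and $\kappa=\psi^3\psi''=0$.

We have shown that $\rho=2\Lambda$ at every point of $U$. This contradicts $D\rho\ne0$.
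\end{proof}

\section{The density gradient for \texorpdfstring{$\Lambda=0$}{zero Lambda}}\label{sec:zero}

We now take $\Lambda=0$, so that $\psi''=f$. Fix a worldline in $M_0$, and suppose first that $\Delta=\tau^2+\varepsilon$. The field $\KK=\C(\tau,\psi')$ is closed under differentiation. After continuation to large $|\tau|$, we have a convergent Laurent expansion
\begin{equation}\label{eq:infinity}
 \psi'=c_0-\frac c\tau+O(\tau^{-3}).
\end{equation}
Continuation around a large circle therefore fixes $\KK$ and adds $-2\pi ic\ne0$ to $\psi$. A polynomial over $\KK$ vanishing at $\psi$ would have infinitely many roots. Thus $\psi$ is transcendental over $\KK$.

The comparison of poles in the next proof is the usual one from Liouville's theory of integration; see~\cite{Rosenlicht}.

\begin{lemma}\label{lem:shape}
There is a constant vector $a$ such that $\beta-a\psi^2$ is an affine function of $\tau$.
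\end{lemma}

\begin{proof}
Put $Z=\psi\beta'-2\psi'\beta$. By~\eqref{eq:beta} and~\eqref{eq:constraint},
\[
 Z''=\psi\beta'''-3f\beta'-2f'\beta=2\mu f.
\]
Hence there is an affine vector function $\ell$ of $\tau$ such that
\begin{equation}\label{eq:first-order}
 \psi\beta'-2\psi'\beta=Z=2\mu\psi+\ell.
\end{equation}
Differentiating gives
\[
 \psi^2\beta''=2(\psi'^2+f\psi)\beta+\psi'Z+\psi Z'.
\]
Substituting these two formulas into~\eqref{eq:second-order}, we find
\[
 \bigl(2\psi'^2+2f\psi-\psi\psi'(\tr N+N)-\psi^2Q\bigr)b\in\KK[\psi]^3.
\]
The determinant of the matrix on the left is a polynomial in $\psi$ over $\KK$ with constant term $8\psi'^6\ne0$. Therefore the components of $b$, and hence those of $\beta$, belong to $\KK(\psi)$.

We claim that they belong to $\KK[\psi]$. Let $w\in\KK[\psi]$ be monic and irreducible. Its derivative $w'$ has lower degree in $\psi$. Moreover $w'\ne0$, since otherwise $w$ would be a constant function and $\psi$ would be algebraic over $\KK$. Suppose that a component of $\beta$ has a pole of order $j\ge1$ at $w$. If $w\ne\psi$, the left side of~\eqref{eq:first-order} has a pole of order $j+1$. If $w=\psi$, a leading term $z\psi^{-j}$ with $z\in\KK$ produces the leading term $-(j+2)z\psi'\psi^{-j}$. Both are impossible, which proves the claim.

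Write $\beta=z_0+z_1\psi+a\psi^2$, with $z_0,z_1\in\KK^3$ and $a\in\KK[\psi]^3$. Equation~\eqref{eq:first-order} becomes
\[
 -2\psi'z_0+(z_0'-z_1\psi')\psi+z_1'\psi^2+a'\psi^3=\ell+2\mu\psi.
\]
Thus $a$ and $z_1$ are constant, and so is $z_0-z_1\psi-2\mu\tau$. Since $\psi\notin\KK$, we get $z_1=0$, and $z_0$ is affine.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\Lambda=0$, then $D\rho\equiv0$.
\end{proposition}

\begin{proof}
Since $M_0$ is dense, it suffices to prove $y=0$ on each worldline in $M_0$.

Let $\Delta=\tau^2+\varepsilon$, and put $v=G^{-T}a$ with $a$ as in Lemma~\ref{lem:shape}. Modulo rational vectors, equation~\eqref{eq:second-order} reads
\[
 2(\psi'^2+f\psi)v\equiv\psi\psi'(\tr N+N)v+\psi^2Qv.
\]
This is a polynomial identity in $\psi$ over $\KK$. The coefficient of $\psi$ gives
\[
 Nv=\left(\frac{2f}{\psi'}-\tr N\right)v.
\]
If $a\ne0$, the scalar in parentheses is an eigenvalue of $N$, and it remains so after continuation to large $|\tau|$. By~\eqref{eq:N}, its product with $\tau$ must then tend to $0$ or $1$ as $\tau\to\infty$. On the other hand, $\tau\tr N\to2$. By~\eqref{eq:infinity}, $2\tau f/\psi'$ tends to $0$ if $c_0\ne0$, and to $-2$ if $c_0=0$. The product therefore tends to $-2$ or $-4$, a contradiction. Hence $a=0$, so $\beta$ is affine and $y=\beta'''/2=0$.

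Now let $\Delta=1$. After translating $\tau$ on the fixed worldline, we have $\psi=c(\tau^2+c_1)/2$ for a constant $c_1$. Differentiating~\eqref{eq:constraint} twice gives $(\psi y)''=3cy$, that is,
\[
 (\tau^2+c_1)y''+4\tau y'-4y=0.
\]
It follows that $\tau y'-y$ is a constant vector times $(\tau^2+c_1)^{-2}$. Since $y$ is entire, this constant vector is zero. Thus $y=\tau a$ with $a$ constant, and Lemma~\ref{lem:nilpotent} gives $y=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:nonzero} and~\ref{prop:zero}, $D\rho\equiv0$. Hence
\begin{equation}\label{eq:drho}
 d\rho=\rho\theta\,u^\flat.
\end{equation}
To prove $H\equiv0$, it suffices by continuity to consider small open subsets of $M_0$ on which either $\theta$ has no zeros or $\theta\equiv0$.

Suppose first that $\theta$ has no zeros. By~\eqref{eq:drho}, $u^\perp$ is integrable, so $B$ and $N$ are symmetric. As $u$ is geodesic, we can choose coordinates with $g=-dt^2+g_t$. Then $\rho$, $\kappa$ and $\theta$ depend only on $t$. We may take $\varphi,\chi$ to depend only on $t$ as well. Indeed, the identity $P_x(\varphi,\chi)=1/\rho$ then shows that $P_x$ is independent of $x$, so the normalization in Lemma~\ref{lem:normal} preserves this choice.

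The metric on the slices is $g_t=\varphi^2G^TG$, and $G^TG$ is a polynomial in $\tau$ with coefficients smooth in $x$. Fix a worldline and a value $\tau_0$. Since
\[
 G(\tau)=\bigl(1+(\tau-\tau_0)N(\tau_0)\bigr)G(\tau_0),
\]
an orthonormal eigenbasis $e_1,e_2,e_3$ of $N(\tau_0)$ remains an eigenbasis of $N(\tau)$ and has fixed directions in the coordinates $x$. The corresponding eigenvalues $n_i$ of $N$ are rational in $\tau$. So is the sectional curvature $r_{ij}$ of $G^TG$ on the plane $e_i\wedge e_j$. Writing $\theta_i=\dot\varphi/\varphi+\psi^2n_i$ for the eigenvalues of $B$, the Gauss equation gives
\begin{equation}\label{eq:Gauss}
 K-\theta_i\theta_j=\psi^2r_{ij},\qquad i\ne j.
\end{equation}

If $\Delta=\tau^2+\varepsilon$, we may assume $n_1\ne n_2$. Subtracting two of the equations~\eqref{eq:Gauss} shows that
\[
 \theta_3=\frac{r_{23}-r_{13}}{n_1-n_2}
\]
is rational. Since $K=2f\psi^3+\Lambda/3$, equation~\eqref{eq:Gauss} for the pair $(1,3)$ becomes
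\[
 2f\psi^3+\frac\Lambda3-\theta_3\bigl(\theta_3+\psi^2(n_1-n_3)\bigr)=\psi^2r_{13}.
\]
This is a cubic equation for $\psi$ over $\C(\tau)$, contrary to Lemma~\ref{lem:algebraic}. Hence $\Delta=1$, and the symmetric nilpotent matrix $N$ is zero. Thus $B=\theta(t)/3$, which gives $R(X,Y)u=0$ for $X,Y$ tangent to the slices. By~\eqref{eq:curvature}, $H=0$.

Suppose next that $\theta\equiv0$. Then $\rho$ is constant, so $\psi^3=\rho\Delta/(6c)$ is a polynomial on each worldline. Lemma~\ref{lem:algebraic} gives $\Delta=1$. Therefore $\psi$ is constant on each worldline, and $B=\psi^2N$ is nilpotent. By continuity we may assume that its rank is constant.

If $B=0$, then $H=0$ by~\eqref{eq:curvature}. If the rank is two, Lemma~\ref{lem:nilpotent} with $y=0$ gives $H=0$. If the rank is one, choose local spatial fields $X,Y$ in $\ker B$ that agree at a given point with the vectors $e_1,e_2$ of Lemma~\ref{lem:nilpotent}. At that point,
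\[
 He_3=R(X,Y)u=-\nabla_{[X,Y]}u\in\operatorname{im}B=\R e_1.
\]
Thus $H_{33}=0$. By the lemma, $H$ is diagonal with $H_{22}=H_{33}$. Since it is trace-free, it vanishes.

We have proved $H\equiv0$, so the Weyl tensor vanishes. Consequently, twice the Schouten tensor,
\[
 S=\Ric-\tfrac16\Scal\,g=\rho\,u^\flat\otimes u^\flat+Kg,
\]
is a Codazzi tensor. For spatial $X,Y$, the identity $(\nabla_XS)(u,Y)=(\nabla_uS)(X,Y)$ reads
\[
 -\rho\ip{BX}{Y}=-\tfrac13\rho\theta\ip{X}{Y}.
\]
Hence $B=\theta/3$ everywhere. The flow is thus irrotational and geodesic, and locally $g=-dt^2+g_t$ with $u=\partial_t$. Since $D\rho=0$, both $\rho$ and $\theta$ depend only on $t$, so the metrics $g_t$ are homothetic. By the Gauss equation they have constant curvature $K-\theta^2/9$. This is an FLRW spacetime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fluid}]
For geodesic flow, the Euler equation gives $Dp=0$, so $dp=-\dot p\,u^\flat$. Suppose that $u^\flat\wedge du^\flat\ne0$ on a connected open set. Taking the exterior derivative and the wedge product with $u^\flat$ shows that $\dot p=0$ there. Hence $p$ is constant, and the field equations take the form~\eqref{eq:Einstein} with density $e+p$ and cosmological constant $\Lambda-p$. By Theorem~\ref{thm:main}, the flow is irrotational on this set, a contradiction.
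\end{proof}

\begin{remark}
The proof uses the geodesic character of the flow to close the system along the worldlines. It does not apply to accelerated observers, and the general vacuum conjecture of~\cite{MAWH} is not settled here.
\end{remark}

\end{document}
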